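\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Gg}{\mathsf G}
\newcommand{\Loop}{\mathsf L}
\newcommand{\Gb}{\mathrm{Gb}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\etau}{\widetilde\tau}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{The Kernel of the Holonomy for Gerbes over Orbifolds}
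\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holonomy of an $(n-1)$-gerbe with connection over an orbifold is an
$(n-2)$-gerbe with connection over the loop groupoid, equivariant under
rotation of loops. We prove that if this equivariant holonomy is trivial on
the null-homotopic loops, then the $N_n$-th power of the gerbe is discrete
torsion, where $N_n$ depends only on $n$. We determine the least such $N_n$ for
every $n$. It has the same odd part as $(n-2)!$, it equals $(n-2)!$ for
$n\le 9$, and its $2$-adic valuation is $3n/4+O(\log n)$. If the rotations are
forgotten, the same result holds for $n\le4$, and no exponent works for
$n\ge5$.
\end{abstract}

\section{Introduction}

A line bundle with connection over a connected manifold can be recovered from
its holonomy. If the holonomy is known only on the null-homotopic loops, the
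bundle is recovered up to a character of the fundamental group.

Gerbes have holonomy too. Let $\Gg$ be a smooth \'etale groupoid, for instance
an orbifold, with connected classifying space $X=B\Gg$ and fundamental group
$\pi=\pi_1(X)$. Write
\[
\Gb_n(\Gg)=\mathbb H^n(\Gg,\C^\times(n+1))
\]
for the group of isomorphism classes of $(n-1)$-gerbes with connection.
Extending work of Gaw\k{e}dzki \cite{Ga} and Brylinski \cite{Br}, Lupercio and
Uribe \cite{LU} constructed a holonomy homomorphism to the loop groupoid,
\[
\tau_n\colon \Gb_n(\Gg)\longrightarrow \Gb_{n-1}(\Loop\Gg).
\]
The circle group $\T$ rotates the loops, and $\tau_n$ lifts to an
\emph{equivariant holonomy}
\[
\etau_n\colon \Gb_n(\Gg)\longrightarrow \Gb_{n-1}([\Loop\Gg/\T]).
\]
The characters of $\pi$ are now replaced by \emph{discrete torsion}, by which
we mean the flat gerbes pulled back from $H^n(B\pi;\C^\times)$. These have
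trivial equivariant holonomy on the null-homotopic loops. The question we study
is what else the holonomy can miss.

The answer involves the following integers. For $n\ge2$ put
\[
m(k)=\min\Bigl\{k,\ \Bigl\lfloor\frac{n+1-k}{2}\Bigr\rfloor\Bigr\},
\]
and define $N_n$ by its $p$-adic valuations:
\begin{equation}\label{defN}
v_p(N_n)=\max_{0\le k\le (n-2)/p}\bigl(v_p(k!)+m(k)\bigr).
\end{equation}
For odd $p$ we have $m(k)=k$ throughout this range, so
$v_p(N_n)=v_p((n-2)!)$. At the prime $2$ we have
$v_2(N_n)\le v_2((n-2)!)$ and $v_2(N_n)=3n/4+O(\log n)$. The first values are
\[
\begin{array}{c|cccccccccc}
n&2&3&4&5&6&7&8&9&10&11\\\hline
N_n&1&1&2&3!&4!&5!&6!&7!&8!/2&9!
\end{array}
\]

Two lines of earlier work are close to ours. The first adds structure to the
holonomy until nothing is lost. Waldorf \cite{Wa} recovers a gerbe with
connection on a manifold from its holonomy line bundle together with a fusion
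product, and Kottke and Melrose \cite{KM} prove a topological version in all
degrees. We use no fusion product. The second line is rational. Goodwillie
\cite{G85} proved that the rational periodic equivariant homology of a free
loop space depends only on the fundamental group. Frauenfelder and Pajitnov
\cite{FP} deduced that the class of constant loops of a rationally inessential
manifold vanishes in rational equivariant homology. That argument gives the
rational form of our first theorem, with no control on the exponent. The
integral statement and the exact exponent are the contribution of this paper.
The equivariant lift itself is not new; see Sati and Schreiber \cite{SS}.

In Section \ref{sec:prelim} we define $\etau_n$, reduce the question to the
homology of the free loop space, and recall Arone's description \cite{Ar} of
the Goodwillie tower that computes this homology. The factorials come from the
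value of the tower on the empty space.

In Section \ref{sec:loc} we localize the tower at the loops fixed by a rotation
of prime order.

In Section \ref{sec:upper} we prove the following theorem.

\begin{theorem}\label{thmA}
Let $n\ge2$, let $\Gg$ be a smooth \'etale groupoid with $B\Gg$ connected, and
let $\xi\in\Gb_n(\Gg)$. If $\etau_n(\xi)$ is trivial on the null-homotopic
loops, then $\xi$ is flat and $\xi^{N_n}$ is discrete torsion. For $n\le4$ it
is enough that $\tau_n(\xi)$ be trivial on these loops.
\end{theorem}

No compactness, properness or hypothesis on $\pi$ is needed. For ordinary
gerbes we deduce in Section \ref{sec:discrete} that the kernel of $\tau_2$ is
the Bogomolov multiplier of $\pi$. For $n\geq 3$ we do not determine which
discrete torsion is detected by the remaining loops.

Finally, in Section \ref{sec:lower} we show that Theorem \ref{thmA} is optimal
in every degree, even for manifolds and even if all loops are used.

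\begin{theorem}\label{thmB}
For every $n\ge4$ there is a closed connected manifold $M$ with
$H^n(B\pi_1(M);\C^\times)=0$ and with the following properties.
\begin{enumerate}
\item Some $\xi\in\Gb_n(M)$ of order exactly $N_n$ has trivial equivariant
holonomy on the whole loop space.
\item If $n\ge5$, the kernel of $\tau_n$ contains a copy of $\C^\times$.
\end{enumerate}
\end{theorem}

\section{Equivariant holonomy for groupoids}\label{sec:prelim}

Homology has integer coefficients. Limits, colimits and fibers are homotopy
limits, colimits and fibers. We write $C_w\subset\T$ for the subgroup of order
$w$.

\subsection{Deligne cohomology}

Let $\Aa^j$ be the sheaf of complex $j$-forms. The complex $\C^\times(n+1)$ is
\[
\underline\C^\times\xrightarrow{d\log}\Aa^1\xrightarrow{d}\cdots
\xrightarrow{d}\Aa^n .
\]
It is defined on all manifolds, so its hypercohomology, and with it $\Gb_n$,
is defined by descent on every stack over manifolds. By the Poincar\'e lemma,
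the kernel of the curvature map from $\Gb_n$ to closed $(n+1)$-forms is
$H^n(-;\C^\times)$, the group of \emph{flat} classes. For $X=B\Gg$ this group
is $\Hom(H_n(X),\C^\times)$. Put
\[
K_n(X)=\ker\bigl(H_n(X)\to H_n(B\pi)\bigr).
\]
Since $\C^\times$ is divisible, a flat class is discrete torsion if and only
if it vanishes on $K_n(X)$.

\subsection{The loop groupoid and its rotations}

Let $q\colon E\to S$ be a principal circle bundle over a manifold. The sheaves
$\underline\C^\times$ and $\Aa^j$ on $E$ are $q_*$-acyclic. Integration along
the fibers, applied to forms and to $d\log h$ for a function $h$, gives a map
\[
q_*\C^\times(n+1)\longrightarrow
\bigl(2\pi i\Z\to\Aa^0\to\cdots\to\Aa^{n-1}\bigr)\simeq\C^\times(n)[-1].
\]
This map commutes with pullback of bundles. It therefore defines
$q_!\colon\Gb_n(E)\to\Gb_{n-1}(S)$ also when $S$ is a stack. On curvatures
$q_!$ is integration along the fibers, and on flat classes it is the Gysin
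map.

The loop groupoid $\Loop\Gg$ presents the stack of smooth maps from $S^1$ to
$\Gg$. Let $\ev\colon\Loop\Gg\to\Gg$ be evaluation at $1\in S^1$, and let
$q\colon\Loop\Gg\to[\Loop\Gg/\T]$ be the quotient map.

\begin{definition}
The \emph{equivariant holonomy} is $\etau_n=q_!\circ\ev^*$.
\end{definition}

Its pullback $q^*\etau_n$ is given by pulling back to $S^1\times\Loop\Gg$ and
integrating over $S^1$. Up to sign this is $\tau_n$: the formulas of \cite{LU}
are the \v Cech expression of that integral for a subdivision of the circle
(compare \cite[\S6.5]{Br} and \cite{GT}).

By \cite{BBP}, the homotopy type of the stack of maps from a manifold to a
stack is the space of maps between their homotopy types. So $\Loop\Gg$ has the
homotopy type of the free loop space $LX$, and $[\Loop\Gg/\T]$ has that of the
Borel construction $(LX)_{h\T}$. Let $L_0X$ be the component of null-homotopic
loops, and define
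\[
\tr\colon H_{n-1}((LX)_{h\T})\xrightarrow{\text{Gysin}}H_n(LX)
\xrightarrow{\ev_*}H_n(X).
\]

\begin{lemma}\label{reduction}
Let $\Lambda\supset L_0X$ be a union of components of $LX$. Then
$\etau_n(\xi)$ is trivial on $\Lambda$ if and only if $\xi$ is flat and
vanishes on $\tr(\zeta)$ for all $\zeta\in H_{n-1}(\Lambda_{h\T})$. The same
holds for $\tau_n(\xi)$, with $\zeta$ restricted to the image of
$H_{n-1}(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the curvature of $\xi$. At a small loop $\gamma$ in a chart,
the curvature of $\tau_n(\xi)$ takes the value
$\pm\int\omega(\dot\gamma,v_1,\dots,v_n)\,dt$ on vector fields $v_i$ along
$\gamma$. If this always vanishes, then concentrating $v_1$ near one point
gives $\omega=0$. On flat classes $\etau_n$ is dual to $\pm\tr$.
\end{proof}

The constant loops give an equivariant equivalence $B\pi\simeq L_0B\pi$, so the
Gysin map of $L_0B\pi$ is zero. Hence $\tr$ sends $H_{n-1}((L_0X)_{h\T})$ into
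$K_n(X)$, and discrete torsion has trivial equivariant holonomy on $L_0X$.

\subsection{Complexes with a circle action}\label{sec:models}

A \emph{$\T$-complex} is an object with $\T$-action in the derived
$\infty$-category of $\Z$, or equivalently a mixed complex. We grade
homologically. The homotopy orbits, homotopy fixed points and Tate
construction of a $\T$-complex $M$ fit in an exact sequence
\begin{equation}\label{norm}
H_{j+1}(M^{h\T})\to H_{j+1}(M^{t\T})\xrightarrow{\partial}H_{j-1}(M_{h\T})
\xrightarrow{\Nm}H_j(M^{h\T})\to H_j(M^{t\T}).
\end{equation}
For the chains on a $\T$-space, $\Nm$ followed by $H_j(M^{h\T})\to H_j(M)$ is
the Gysin map. We write $p^*M$ for $M$ with $\T$ acting through its $p$-th
power map. We use three standard facts.

\emph{Models.} Suppose the underlying complex of $M$ is quasi-isomorphic to a
bounded complex $(A,D_0)$ of free abelian groups. Homological perturbation
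represents $M$ by a $u$-linear differential $D=D_0+uD_1+\cdots$ on $A[u]$,
where $|u|=-2$. We call this a \emph{model} of $M$. Then
\[
M^{h\T}\simeq A[u],\qquad M^{t\T}\simeq A[u^{\pm1}],\qquad
M_{h\T}[2]\simeq A[u^{\pm1}]/A[u],
\]
and the subcomplex $u^{-1}A[u]/A[u]$ represents the map $M\to M_{h\T}$.
Equivariant maps are represented by $u$-linear chain maps. The functor $p^*$
replaces $u$ by $pu$ in differentials and in maps. All of this holds for
finitely filtered $\T$-complexes. In that case $A$ is the sum of prescribed
free complexes for the layers, and differentials and maps preserve the
filtration.

\emph{Induction.} Let $A$ be a complex with an action of
$C_w=\langle g\rangle$. The underlying complex of $\Ind_{C_w}^\T A$ is the cone
of $1-g\colon A\to A$. Its Tate construction is $A^{tC_w}[1]$. The homology of
the latter is killed by $w$, and it vanishes if $A$ is a bounded complex of
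free $\Z[C_w]$-modules. Also $p^*\Ind_{C_w}^\T A=\Ind_{C_{pw}}^\T A$.

\emph{Completion.} If $M$ is bounded below and $p$ is prime, the natural map
$M^{t\T}\to(M^{tC_p})^{h(\T/C_p)}$ is a $p$-completion
\cite[Lemma II.4.2]{NS}.

\subsection{The tower of the free loop space}

For a space $U$, \emph{unbased and possibly empty}, let $C(U)$ be its singular
chain complex, let $\bar C(U)$ be the fiber of $C(U)\to\Z$, and let
$V(U)=\bar C(U)[-1]$. In particular $V(\emptyset)=\Z[-2]$.

Let $F(U)=C(LU)$, regarded as a $\T$-complex. Let $F_w=P_wF$ be the universal
$w$-excisive functor under $F$ \cite[Theorem 1.8]{G03}. Then $F_0=\Z$. We
write $\bar F$ and $\bar F_w$ for the fibers of the maps from $F$ and $F_w$ to
$F_0$. The constant loops give an equivariant map $c\colon\bar C\to\bar F$,
where $\T$ acts trivially on $\bar C$. Since $C$ is $1$-excisive,
$\ev\colon F\to C$ factors through $F_1$. Note that $\ev\circ c$ is the
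identity.

\begin{proposition}[Arone]\label{tower}
For $w\ge1$ the fiber of $F_w\to F_{w-1}$ is $\Ind_{C_w}^\T V^{\otimes w}$,
where $C_w$ permutes the factors. The map $\bar F_1\to\Map(\T,\bar C)$ adjoint
to $\ev$ is an equivalence. If $U$ is simply connected, the fiber of
$F(U)\to F_w(U)$ has homology only in degrees $\ge w+1$.
\end{proposition}

\begin{proof}
Arone's theorem \cite{Ar}, as stated in \cite[\S1]{AK}, concerns a finite based
complex $K$ and a based space $U$. The $w$-th layer of
$\Sigma^\infty_+\Map_*(K,U)$ is
$\Map(K^{(w)},\Sigma^\infty U^{\wedge w})_{h\Sigma_w}$, naturally in $K$ and
$U$, where $K^{(w)}$ is $K^{\wedge w}$ modulo the fat diagonal. The tower
converges if $U$ is $(\dim K)$-connected.

Take $K=\T_+$. Then $K^{(w)}$ is the one-point compactification of
$\Sigma_w\times_{C_w}(\T\times\bar\rho)$, where $\bar\rho$ is the reduced real
regular representation of $C_w$. After tensoring with $\Z$ and dualizing the
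circle, the layer becomes $(C(\T)\otimes V^{\otimes w})_{hC_w}$. A homogeneous
functor on unbased spaces is determined by its restriction to based spaces
(\cite[Theorem 4.1]{G03}, \cite[Proposition 6.1.2.11]{HA}), so the formula
holds for all $U$. For the last assertion, $V(U)$ lies in degrees $\ge1$ when
$U$ is simply connected.
\end{proof}

We also need a cosimplicial description of the tower; compare \cite{Ma}. Let
$K^\ell$ be the oriented $\ell$-gon, a simplicial set with $\ell(j+1)$
simplices in degree $j$. For simply connected $U$, the natural map
$F(U)\to\Tot C(U^{K^\ell_\bullet})$ is an equivalence \cite{An,Bou}. The $j$-th
layer of this totalization is $C(U^\ell)\otimes V(U^\ell)^{\otimes j}$, which
lies in degrees $\ge dj$ if $U$ is $d$-connected. Thus $F$ and the partial
totalization $\Tot_r$ agree to order $r$, and \cite[Proposition 1.6]{G03} gives
a $C_\ell$-equivariant equivalence
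\begin{equation}\label{tot}
F_w(U)\simeq P_w\Tot_r C(U^{K^\ell_\bullet})
\simeq\Tot_rP_wC(U^{K^\ell_\bullet})\qquad(r\ge w).
\end{equation}

\begin{lemma}\label{empty}
The filtered $\T$-complex $F_k(\emptyset)$ has a model with basis
$x_0,\dots,x_k,y_1,\dots,y_k$. The elements $x_w$ and $y_w$ lie in the $w$-th
layer and have degrees $-2w$ and $1-2w$. The differential is
\[
Dx_w=y_{w+1}+w\,u\,y_w,\qquad Dy_w=0,
\]
with $y_0=y_{k+1}=0$. Omitting $x_0$ gives a model of $\bar F_k(\emptyset)$.
Consequently the underlying complex of $F_k(\emptyset)$ is $\Z[-2k]$, and the
map $H_0(F_k(\emptyset)^{t\T})\to H_0(\Z^{t\T})=\Z$ has image $k!\,\Z$.
\end{lemma}

\begin{proof}
For $w\geq1$ the $w$-th layer is $C(\T/C_w)[-2w]$, which has a model with
$Dx_w=w\,u\,y_w$. For degree reasons a filtered model of $F_k(\emptyset)$ must
have $Dy_w=0$ and $Dx_w=\epsilon_wy_{w+1}+w\,u\,y_w$ for some integers
$\epsilon_w$.

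The functor $\Tot_wC(U^{K^1_\bullet})$ is $(w+1)$-excisive, and by \eqref{tot}
its $w$-excisive approximation is $F_w$. So the map of underlying complexes
$F_{w+1}\to F_w$ factors through it. But this functor vanishes on $\emptyset$.
Therefore the cocycle $x_w^*\colon F_w(\emptyset)\to\Z[-2w]$ becomes a
coboundary on $F_{w+1}(\emptyset)$. This forces $\epsilon_w=\pm1$, and we may
change the signs of the basis elements to get $\epsilon_w=1$.

Finally, $\sum\rho_wu^{-w}x_w$ is a cycle if and only if
$\rho_w=-(w+1)\rho_{w+1}$ for $0\le w<k$. So $\rho_k$ is arbitrary and
$\rho_0=\pm k!\,\rho_k$.
\end{proof}

A \emph{family} over a space $B$ is a fibration over $B$, regarded as a diagram
of spaces $b\mapsto U_b$. For a functor $\Phi$ on spaces we write
\[
\Phi[B]=\colim_{b\in B}\Phi(U_b).
\]
Thus $F_0[B]=C(B)$, the complex $C[B]$ computes the homology of the total
space, and $F[B]$ computes that of the space of loops lying in fibers. We call
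the family \emph{bounded} if, up to homotopy, $B$ is a finite complex and the
fibers are nonempty finite-dimensional complexes. In that case each $F_w[B]$
has homology in finitely many degrees.

\section{Localization at the fixed points}\label{sec:loc}

The loops fixed by $C_p$ are the $p$-fold iterates. Localizing at them divides
the index of the tower by $p$. This is a form of the principle that the
cyclotomic Frobenius multiplies filtrations by $p$; see \cite{NS,AMMN}.

\begin{proposition}\label{frob}
Consider a bounded family over $B$, a prime $p$ and an integer $W\ge1$. Put
$k=\lfloor W/p\rfloor$. The two maps induced by $c$,
\[
H_*(\bar C[B]^{t\T})\to H_*(\bar F_W[B]^{t\T})
\quad\text{and}\quad
H_*(\bar C[B]^{t\T})\to H_*\bigl((p^*\bar F_k[B])^{t\T}\bigr),
\]
have the same kernel after localization at $p$.
\end{proposition}

\begin{proof}
We first check that the functor $F_W^{tC_p}$ is $k$-excisive. If $p\nmid w$,
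then $C_p$ acts freely on $\T/C_w$, and the $w$-th layer contributes nothing.
If $w=pj$, the layer contributes the cone of an endomorphism of
$((V^{\otimes j})^{\otimes p})^{tC_p}$. This is $j$-excisive, because
$A\mapsto(A^{\otimes p})^{tC_p}$ is an exact functor
(\cite[Proposition III.1.1]{NS}; the proof is the same over $\Z$).

Iteration of loops is an equivariant map $p^*LU\to LU$ which is the identity on
constant loops. It gives a map $F\to F_W^{hC_p}\to F_W^{tC_p}$, equivariant for
$\T\cong\T/C_p$. This map factors uniquely through $F_k$. Extending linearly
over $\Z^{tC_p}$, we get
\[
\varphi\colon F_k\otimes\Z^{tC_p}\longrightarrow F_W^{tC_p},
\]
compatible with the constant loops and with the maps to $\Z^{tC_p}$.

We claim that $\varphi$ is an equivalence on every nonempty finite-dimensional
$U$. To see this we may forget the action of $\T/C_p$ and work with based
spaces. Iteration is induced by the covering $K^p\to K^1$. By \eqref{tot},
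$\varphi$ is therefore a finite limit of maps
\begin{equation}\label{diag}
P_kC(U^s)\otimes\Z^{tC_p}\longrightarrow\bigl(P_WC((U^s)^p)\bigr)^{tC_p}
\end{equation}
induced by diagonals. The base point splits $C(U^s)$ as
$\bigoplus_S\bar C^{\otimes S}$, where $S$ runs over the subsets of
$\{1,\dots,s\}$, and $P_k$ keeps the terms with $|S|\le k$. Likewise
$P_WC((U^s)^p)$ is a sum over the tuples $(S_1,\dots,S_p)$ with
$\sum|S_i|\le W$. The nonconstant tuples are freely permuted by $C_p$, so the
target of \eqref{diag} is
\[
\bigoplus_{|S|\le k}\bigl((\bar C^{\otimes S})^{\otimes p}\bigr)^{tC_p}.
\]
The map \eqref{diag} is triangular with respect to inclusion of subsets. Its
diagonal entries are induced by the inclusions of fixed points
$U^{\wedge S}\to(U^{\wedge S})^{\wedge p}$. These induce equivalences on Tate
constructions, since their cofibers are finite-dimensional and free away from
the base point. This proves the claim.

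For a bounded $\T$-complex $M$ we have
$M\otimes\Z^{tC_p}\simeq(p^*M)^{tC_p}$. Taking fibers over $\Z^{tC_p}$, and
then the finite colimit over $B$, we obtain a $\T/C_p$-equivariant equivalence
\[
(p^*\bar F_k[B])^{tC_p}\simeq\bar F_W[B]^{tC_p}
\]
under $\bar C[B]^{tC_p}$. By the completion property of Section
\ref{sec:models}, the $p$-completions of $(p^*\bar F_k[B])^{t\T}$ and
$\bar F_W[B]^{t\T}$ are equivalent under $\bar C[B]^{t\T}$. The homology of
each of these two complexes has bounded exponent, because all layers are
induced. So their $p$-completions are their localizations at $p$.
\end{proof}

\section{The kernel of the holonomy}\label{sec:upper}

By Lemma \ref{reduction}, Theorem \ref{thmA} is a consequence of the following
statement about spaces.

\begin{theorem}\label{upper}
Let $X$ be a connected CW complex, $n\ge2$ and $z\in K_n(X)$. Then
$N_nz=\tr(\zeta)$ for some $\zeta\in H_{n-1}((L_0X)_{h\T})$. If $n\le4$, we can
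take $\zeta$ in the image of $H_{n-1}(L_0X)$.
\end{theorem}

\begin{proof}
We may replace $X$ by its $(n+1)$-skeleton. Regard $X$ as a family over
$B\pi$, whose fiber is the universal cover of $X$. The class $z$ lifts to
$H_n(\bar C[B\pi])$, and the lift comes from $H_n(\bar C[B])$ for a finite
subcomplex $B\subset B\pi$. We call this last class $z$ again. The family over
$B$ is bounded, and there is an equivariant map $\bar F[B]\to C(L_0X)$
compatible with evaluation.

Put $W=\max\{n-2,1\}$. Since $\T$ acts trivially on $\bar C[B]$, the class $z$
is an equivariant map $\Z[n]\to\bar C[B]$. It gives a class
\[
c(z)\in H_n(\bar F_W[B]^{h\T}).
\]
It is enough to show that $N_nc(z)$ vanishes in $H_n(\bar F_W[B]^{t\T})$.
Indeed, \eqref{norm} then gives $N_nc(z)=\Nm(\zeta)$ with
$\zeta\in H_{n-1}(\bar F_W[B]_{h\T})$. By Proposition \ref{tower} the fiber of
$\bar F[B]\to\bar F_W[B]$ lies in degrees $\ge n-1$, so $\zeta$ lifts to
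$H_{n-1}(\bar F[B]_{h\T})$. Applying $\ev$ gives $\tr(\zeta)=N_nz$.

\emph{Comparison with the empty space.} The functors $U\mapsto\Z$ and
$U\mapsto C(U)$ are the chains on the functors corepresented by $\emptyset$ and
by a point, and $\bar C[1]$ is the cofiber of $C\to\Z$. So for any functor
$\Phi$ that vanishes on a point, the Yoneda lemma gives a unique natural map
\[
\bar C(U)[1]\otimes\Phi(\emptyset)\longrightarrow\Phi(U)
\]
which is the identity for $U=\emptyset$. It is also natural in $\Phi$. Apply
this to $\bar C\to\bar F_k\to\cdots\to\bar F_1$, take the colimit over $B$, and
insert $z$. For each $k\geq1$ we get a map of filtered $\T$-complexes
\[
f\colon\bar F_k(\emptyset)[n+1]\longrightarrow\bar F_k[B].
\]

For the source we use the model of Lemma \ref{empty}. The fibers of the family
are simply connected, so the target has a model $A[u]$ whose $w$-th layer lies
in degrees $\ge w$. Because $\ev\circ c$ is the identity, $c$ sends the
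generator of $\bar C(\emptyset)=\Z[-1]$ to $\pm y_1$. Hence $f(y_1)$ represents
$\pm c(z)$. Write
\[
f(x_w)=\sum_{l\ge0}u^lf_l(x_w).
\]
The element $f_l(x_w)$ has degree $n+1-2w+2l$ and lies in the layers of index
at least $w$. It can be nonzero only if $n+1-2w+2l\ge w$. Therefore
\begin{equation}\label{vanish}
f_l(x_w)=0\quad\text{unless}\quad w-l\le m(w).
\end{equation}

\emph{The estimate at a prime $p$.} Take $k=\lfloor W/p\rfloor
=\lfloor(n-2)/p\rfloor$. By Proposition \ref{frob} it suffices to show that
$N_nc(z)$ vanishes in $H_n((p^*\bar F_k[B])^{t\T})_{(p)}$. This is clear if
$k=0$. Otherwise, in $p^*\bar F_k(\emptyset)$ we have
$Dx_w=y_{w+1}+w\,pu\,y_w$, and a telescoping sum gives, over $\mathbb Q$,
\[
y_1=D\sum_{w=1}^k\frac{(-1)^{w-1}x_w}{w!\,(pu)^w}.
\]
Now apply $p^*f$. The cycle representing $\pm c(z)$ is the boundary of
\[
\sum_{w=1}^k\sum_{l\ge0}\frac{(-1)^{w-1}f_l(x_w)}{w!\,(pu)^{w-l}}
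\ \in\ A[u^{\pm1}]\otimes\mathbb Q .
\]
By \eqref{vanish}, the denominator of each nonzero term has $p$-adic valuation
at most $v_p(w!)+m(w)\le v_p(N_n)$. So $N_n$ times this element is
$p$-integral. As $A$ is torsion free, $N_nc(z)$ is a boundary over $\Z_{(p)}$.
This holds for every $p$, which proves the first assertion.

\emph{Degrees $n\le4$.} Take $k=W$. It suffices to find $e\in u^{-1}A[u]$ with
$De=\pm N_nf(y_1)$. Then $\zeta$ can be taken to come from
$H_{n-1}(\bar F_W[B])$, and it lifts to $H_{n-1}(\bar F[B])$ as before. For
$n\le3$ we have $W=1$, and we take $e=u^{-1}f(x_1)$. For $n=4$ we have $W=2$,
and we take $e=2u^{-1}f(x_1)-u^{-2}f(x_2)$. This lies in $u^{-1}A[u]$ by
\eqref{vanish}, since $m(2)=1$.
\end{proof}

\subsection{Discrete torsion and global quotients}\label{sec:discrete}

The \emph{Bogomolov multiplier} $B_0(\pi)$ is the group of classes in
$H^2(B\pi;\C^\times)$ whose pullback along every homomorphism $\Z^2\to\pi$ is
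trivial \cite{Bo}.

\begin{cor}
The kernels of $\tau_2$ and of $\etau_2$ on the whole loop groupoid are both
equal to $B_0(\pi)$. If $\pi$ is finite, the kernel of $\etau_n$ is killed by
$|\pi|\,N_n$. If $\pi$ is trivial, $\tau_2$ and $\tau_3$ are injective.
\end{cor}

\begin{proof}
Since $N_2=1$, Theorem \ref{thmA} places both kernels in
$H^2(B\pi;\C^\times)$, which injects into $H^2(X;\C^\times)$. The group
$H_1(LX)$ is generated by maps of tori into $X$, and it surjects onto
$H_1((LX)_{h\T})$. Every homomorphism $\Z^2\to\pi$ is induced by a torus in
$X$. So the first statement follows from Lemma \ref{reduction}. The others
follow from Theorem \ref{thmA}, because $|\pi|$ kills $H^n(B\pi;\C^\times)$.
\end{proof}

For a global quotient $[M/\Gamma]$, with $M$ simply connected and $\Gamma$
finite, we have $\pi=\Gamma$, and discrete torsion in degree two is that of
Vafa \cite{Va}. The gerbes with trivial holonomy line bundle are then exactly
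those given by cocycles $\varepsilon$ on $\Gamma$ with
$\varepsilon(g,h)=\varepsilon(h,g)$ whenever $gh=hg$.

\section{Gerbes with trivial holonomy}\label{sec:lower}

In this section $n\ge4$. We deduce Theorem \ref{thmB} from the next result.

\begin{theorem}\label{lower}
There are a connected CW complex $X'$, whose fundamental group has a finite
classifying space of dimension $n-2$, and a surjection
$\lambda\colon H_n(X')\to\Z$, such that
\[
\lambda(\tr\,\zeta)\in N_n\Z\qquad\text{for all }
\zeta\in H_{n-1}((LX')_{h\T}).
\]
If $n\ge5$ and $\zeta$ comes from $H_{n-1}(LX')$, then
$\lambda(\tr\,\zeta)=0$.
\end{theorem}

We first study a family over the $(n+1)$-torus, and then pull it back to a
negatively curved base.

\subsection{A family over the torus}

Let $\Pi=\Z^{n+1}$, and let $E$ be the simplicial complex of all finite subsets
of $\Pi$. It is contractible. Since $\Pi$ is torsion free, it acts freely on
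the nonempty finite subsets. So $Y=E/\Pi$ is a CW complex homotopy equivalent
to the $(n+1)$-torus. Let $U$ be the $2$-skeleton of $E$. It is simply
connected, and with its $\Pi$-action it is a bounded family over $Y$.

We take for $V=V(U)$ the shifted augmented simplicial chain complex. Its basis
consists of the subsets $\sigma\subset\Pi$ with $|\sigma|\le3$, including the
empty one, and $\sigma$ has degree $|\sigma|-2$. So $V^{\otimes w}$ has a basis
of tuples $(\sigma_1,\dots,\sigma_w)$, which $\Pi\times C_w$ permutes up to
sign. The \emph{support} of a tuple is $\bigcup\sigma_i$.

\begin{lemma}\label{degrees}
$F_k[Y]$ has a model $A[u]$ with $A$ in degrees at most
$\max\{n+1-2k,\ k+1\}$.
\end{lemma}

\begin{proof}
The inclusion $\emptyset\subset U$ gives a map
$C(Y)\otimes F_k(\emptyset)\to F_k[Y]$. By Lemma \ref{empty} its source is
quasi-isomorphic to a bounded free complex in degrees $\le n+1-2k$. Its cofiber
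has layers $\Ind_{C_w}^\T(Q_w/\Pi)$ for $1\le w\le k$, where $Q_w$ is the
quotient of $V^{\otimes w}$ by the tuple with empty support. Here $Q_w$ is a
bounded complex of free $\Z[\Pi]$-modules in degrees $\le w$. Induction raises
the top degree by one.
\end{proof}

Fix an isomorphism $H_{n+1}(Y)\cong\Z$, and a cellular cocycle
$\kappa\colon C(Y)\to\Z[n+1]$ inducing it. For a $\T$-complex $M$ with an
equivariant map to $C(Y)$, let $J(M)\subset\Z$ be the image of
\[
H_{n+1}(M^{t\T})\longrightarrow
H_{n+1}(C(Y)^{t\T})=\bigoplus_{j\ge0}H_{n+1-2j}(Y)\,u^{-j}
\xrightarrow{\ \kappa\ }\Z .
\]

\begin{lemma}\label{support}
If $2k\le n-2$, then $J(F_k[Y])\subset k!\,\Z$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the poset of subsets $S\subset\Pi$ with $|S|\le n+1$,
including the empty set. Let $U_S\subset U$ be the full subcomplex on $S$. For
a functor $\Phi$ put
\[
\Phi^{\sm}=\bigl(\colim_{S\in\mathcal S}\Phi(U_S)\bigr)_{h\Pi}.
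\]
There is a natural map $\Phi^{\sm}\to\Phi[Y]$. It is an equivalence for
$\Phi=F_0$, since $\mathcal S$ has a least element.

We claim that $F_k^{\sm}\to F_k[Y]$ is an equivalence on Tate constructions.
In each degree, the diagram $S\mapsto V(U_S)^{\otimes w}$ is a sum of free
diagrams, one for each tuple whose support has at most $n+1$ elements. So its
colimit is the subcomplex of $V^{\otimes w}$ spanned by those tuples. The
quotient by this subcomplex has as a basis the tuples whose support has at
least $n+2$ elements. Suppose that $(g,t)\in\Pi\times C_w$ fixes such a tuple,
with $w\le k$. Then $g$ preserves the support, so $g$ is trivial. If $t$ were
nontrivial, the support would have at most $3w/2<n+2$ elements. Hence the
quotient is a bounded complex of free $\Z[\Pi\times C_w]$-modules. The claim
follows from Proposition \ref{tower} and Section \ref{sec:models}.

Now $\mathcal S$ is the cone on
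$\mathcal S_+=\mathcal S\setminus\{\emptyset\}$, and the nerve of
$\mathcal S_+$ is the barycentric subdivision of the $n$-skeleton of $E$. So
$\Phi^{\sm}$ is the pushout of
\[
C(Y)\otimes\Phi(\emptyset)\longleftarrow C(Y^{(n)})\otimes\Phi(\emptyset)
\longrightarrow\bigl(\colim_{S\in\mathcal S_+}\Phi(U_S)\bigr)_{h\Pi}.
\]
Collapsing the right-hand term gives a map, natural in $\Phi$,
\[
\Phi^{\sm}\longrightarrow C(Y,Y^{(n)})\otimes\Phi(\emptyset)
\xrightarrow{\ \kappa\ }\Phi(\emptyset)[n+1].
\]
For $\Phi=F_0$ this map is $\kappa$. Naturality for $F_k\to F_0$ shows that
$F_k^{\sm}\to C(Y)\to\Z[n+1]$ factors equivariantly through
$F_k(\emptyset)[n+1]$. Lemma \ref{empty} finishes the proof.
\end{proof}

\begin{lemma}\label{rescale}
If $2k\le n-2$, then $J(p^*F_k[Y])\subset p^{m(k)}J(F_k[Y])$.
\end{lemma}

\begin{proof}
Write $m=m(k)$. In the model of Lemma \ref{degrees}, $A$ lies in degrees
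$\le n+2-2m$. Let $D(u)$ be the differential, and let $\kappa(u)$ represent the
map $F_k[Y]\to\Z[n+1]$. A cycle of degree $n+1$ in $(p^*F_k[Y])^{t\T}$ has the
form
\[
r(u)=\sum_jr_ju^{-j},\qquad r_j\in A_{n+1-2j},\qquad D(pu)\,r(u)=0.
\]
By the bound on degrees, only terms with $j\ge m$ occur. So $r(u/p)=p^mr'(u)$,
where $r'$ is an integral cycle for $D(u)$. The value $\kappa(pu)\,r(u)$ is an
integer, so it is unchanged by the substitution $u\mapsto u/p$. It therefore
equals $p^m\kappa(u)\,r'(u)$.
\end{proof}

\begin{proposition}\label{ideal}
$J(F_{n-2}[Y])\subset N_n\Z$.
\end{proposition}

\begin{proof}
Fix a prime $p$ and put $k_0=\lfloor(n-2)/p\rfloor$. The image of
$H_{n+1}(F_{n-2}[Y]^{t\T})$ in $H_{n+1}(C(Y)^{t\T})$ is the kernel of the
connecting map. That map factors as
\[
H_{n+1}(C(Y)^{t\T})\longrightarrow H_n(\bar C[Y]^{t\T})
\xrightarrow{\ c\ }H_n(\bar F_{n-2}[Y]^{t\T}).
\]
The same holds for $p^*F_{k_0}[Y]$, with the same first arrow. By Proposition
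\ref{frob}, the ideals $J(F_{n-2}[Y])$ and $J(p^*F_{k_0}[Y])$ agree after
localization at $p$. For every $k\le k_0$, Lemmas \ref{support} and
\ref{rescale} give
\[
J(p^*F_{k_0}[Y])\subset J(p^*F_k[Y])\subset p^{m(k)}k!\,\Z .
\]
The proposition now follows from \eqref{defN}.
\end{proof}

\subsection{A negatively curved base}

We use the strict hyperbolization of Charney and Davis \cite{CD}, which builds
on \cite{DJ}. For a finite simplicial complex $K$ it provides a finite locally
CAT$(-1)$ complex $K'$ of the same dimension, with a map $K'\to K$. Each
simplex is replaced by an oriented manifold with boundary that maps to it with
degree one. Consequently $K'\to K$ is surjective on homology with coefficients
in any local system on $K$.

\begin{proof}[Proof of Theorem \ref{lower}]
Hyperbolize the $(n-2)$-skeleton of a triangulated $(n+1)$-torus, and join
components by arcs if necessary. We obtain a map $Y'\to Y$ which is surjective
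on $H_{n-2}$ with all local coefficients. Here $Y'$ is a finite aspherical
complex of dimension $n-2$, and $\pi_1(Y')$ is torsion free and word
hyperbolic. Pull the family $U$ back to $Y'$, and let $X'$ be its total space.
Then $\pi_1(X')=\pi_1(Y')$ and $F[Y']\simeq C(L_0X')$.

The complex $U/\Pi$ has dimension two, so
\[
H_{n-2}(Y;H_2(U))=H_n(\bar C[Y])\cong H_{n+1}(Y)=\Z .
\]
Since $\dim Y'=n-2$, we also have
$H_n(X')=H_n(\bar C[Y'])=H_{n-2}(Y';H_2(U))$. We let
$\lambda\colon H_n(X')\to\Z$ be the surjection induced by $Y'\to Y$.

\emph{Loops that are not null-homotopic.} The centralizer of a nontrivial
element of $\pi_1(X')$ is infinite cyclic. On the corresponding component of
$LX'$, the map $\ev$ therefore lifts to a covering of $X'$ which is homotopy
equivalent to a bundle over a circle with fiber $U$. This covering has no
homology above degree $3$. So $\tr$ vanishes on that component.

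\emph{Null-homotopic loops.} For $1\le k\le n-2$, Lemma \ref{degrees} shows
that $F_k[Y]^{h\T}$ has no homology above degree $n-1$. By \eqref{norm},
\begin{equation}\label{iso}
\partial\colon H_{n+1}(F_k[Y]^{t\T})\xrightarrow{\ \cong\ }
H_{n-1}(F_k[Y]_{h\T}).
\end{equation}
Define $\theta=\kappa\circ\partial^{-1}\colon H_{n-1}(F_1[Y]_{h\T})\to\Z$.
Since $\ev$ factors through $F_1$, both $\lambda\circ\tr$ and $\theta$ define
homomorphisms on $H_{n-1}(F_1[Y']_{h\T})$. We claim that they agree up to sign.

The functor $\bar F_1$ is induced from the trivial group, so
$F_1[B]^{t\T}\simeq C(B)^{t\T}$ for $B=Y$ and for $B=Y'$. The map $\partial$ is
surjective for $C(Y')$, on which the action is trivial. It follows that
$H_{n-1}(F_1[Y']_{h\T})$ is the sum of the images of
\[
H_{n+1}(F_1[Y']^{t\T})\qquad\text{and}\qquad H_{n-1}(\bar F_1[Y']_{h\T}).
\]
On the first image, $\tr$ vanishes because $\Nm\circ\partial=0$, and $\theta$
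vanishes because $H_{n+1}(Y')=0$. On the second, both homomorphisms factor
through $H=H_{n-1}(\bar F_1[Y]_{h\T})$. By Proposition \ref{tower},
$\tr\colon H\to H_n(\bar C[Y])=\Z$ is an isomorphism. The image of $H$ in
$H_{n-1}(F_1[Y]_{h\T})$ is the kernel of the map to $H_{n-1}(C(Y)_{h\T})$.
Under \eqref{iso} this kernel corresponds to the kernel of $\partial$ on
$H_{n+1}(C(Y)^{t\T})$, which is the summand $H_{n+1}(Y)$. So
$\theta\colon H\to\Z$ is surjective, and hence is also an isomorphism. This
proves the claim.

Let $\zeta\in H_{n-1}((L_0X')_{h\T})$. Its image in $H_{n-1}(F_1[Y]_{h\T})$
comes from $H_{n-1}(F_{n-2}[Y]_{h\T})$. By \eqref{iso} and Proposition
\ref{ideal},
\[
\lambda(\tr\,\zeta)=\pm\theta(\zeta)\in J(F_{n-2}[Y])\subset N_n\Z .
\]
If $\zeta$ comes from $H_{n-1}(L_0X')$, then its image comes from
$H_{n-1}(F_2[Y])$. For $n\ge5$ this group is zero by Lemma \ref{degrees}, so
$\lambda(\tr\,\zeta)=0$.
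\end{proof}

\subsection{Manifolds}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a finite connected subcomplex of $X'$ that carries generators of
$\pi_1(X')$ and a cycle on which $\lambda=1$. Since $\pi_1(X')$ is finitely
presented, we can attach finitely many $2$-cells to get a finite complex $Z$
with a map $Z\to X'$ that is an isomorphism on $\pi_1$. Replace $Z$ by a
homotopy equivalent polyhedron in a Euclidean space of large dimension, and let
$M$ be the boundary of a smooth regular neighborhood. By general position the
retraction $M\to Z$ is $(n+1)$-connected. Thus $\pi_1(M)=\pi_1(X')$, so
$H^n(B\pi_1(M);\C^\times)=0$. Also $\lambda$ pulls back to a surjection
$H_n(M)\to\Z$.

For $t\in\C^\times$ let $\xi_t$ be the flat class $z\mapsto t^{\lambda(z)}$ on
$M$. The homomorphism $t\mapsto\xi_t$ is injective. We apply Theorem
\ref{lower}, the naturality of $\tr$ and Lemma \ref{reduction}. They show that
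$\etau_n(\xi_t)$ is trivial when $t$ is a primitive $N_n$-th root of unity, and
that $\tau_n(\xi_t)$ is trivial for every $t$ when $n\ge5$.
\end{proof}

\end{document}
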